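# Stronger constraints on Yukawa forces and massive gravitons from synchrotron emission in neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive new constraints on attractive Yukawa corrections to Newtonian gravity from the cooling of magnetized neutron stars. Plasma screening couples a scalar that interacts with nucleons to the charge density of the ultrarelativistic electrons. A magnetic field then lets the electrons radiate the scalar without collisions. We calculate this emissivity analytically and find that it depends only logarithmically on the field. If a field of $10^{13}$ G threads the core, the published cooling criterion gives $\alpha\lesssim5\times10^{9}$ for the Yukawa strength. This is about six times stronger than the best previous astrophysical limit, and it is the strongest constraint for ranges from 2 nm to about 150 nm. For a force carried by a massive graviton we find $\alpha\lesssim4\times10^{10}$.

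## I. Introduction

Light scalars and the Kaluza-Klein gravitons of extra-dimensional models [1] modify the potential between two masses to

$$V(r)=-\frac{Gm_1m_2}{r}\left(1+\alpha e^{-r/\lambda}\right),\tag{1}$$

where $1/\lambda$ is the mass of the exchanged particle. From Casimir force measurements, Decca *et al.* [2] obtained limits of order $10^{13}$ on $\alpha$, at that time the best for $\lambda$ between 56 and 330 nm. These were superseded by later Casimir experiments [3] and by the isoelectronic experiment of Chen *et al.* [4].

At the shorter ranges the strongest limits now come from stars. A scalar with the interaction $g_N\phi\bar NN$ gives

$$\alpha=\frac{g_N^2}{4\pi Gm_N^2}=1.35\times10^{37}g_N^2 ,\tag{2}$$

and its emission would cool red giants [5] and white dwarfs [6]. The leading result is that of Fiorillo, Lella, O'Hare and Vitagliano [7]. From nucleon bremsstrahlung in isolated neutron stars they found $g_N\lesssim5\times10^{-14}$, which by Eq. (2) is $\alpha\lesssim3.4\times10^{10}$. Stellar emission of a massive graviton and of Kaluza-Klein towers was studied in Refs. [8,9].

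In this paper we show that the magnetic field of the star opens a more efficient channel than bremsstrahlung. Two ingredients are known. The first is the mixing of a scalar with the longitudinal photon [5]. Fiorillo *et al.* [10,11] showed, for muonic scalars, that it induces a relativistically enhanced coupling to electrons, and they computed the resulting emission in collisions. The second is synchrotron emission, which has been studied for neutrinos, axions and gravitational waves [12–14]. To our knowledge, the emissivities (13) and (20) below and the constraints that follow from them are new.

Section II specifies the conditions in the core. The scalar emissivity and its precision are treated in Sec. III, and the graviton emissivity in Sec. IV. Section V describes the comparison with cooling data, Sec. VI gives the constraints, and Sec. VII discusses their scope.

## II. Conditions in the core and the emission rate

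We set $\hbar=c=k_B=1$. To allow a direct comparison with earlier work, we use the one-zone model of Ref. [10]. It represents a star without superfluidity fitted to RX J1605.3+3249, the object that drives the limit of Ref. [7]. Its density, temperature and lepton Fermi energy are

$$\rho=8.5\times10^{14}\ {\rm g\,cm^{-3}},\qquad T=8.9\ {\rm keV},\qquad E_F=200\ {\rm MeV}.\tag{3}$$

The muon Fermi velocity is then $v=0.849$. Neutrality gives the proton density $n_p=(1+v^3)E_F^3/3\pi^2=4.36\times10^5\ {\rm MeV}^3$. The electron density of states is $D=E_F^2/\pi^2$.

We add a locally uniform field $B=B_{13}\times10^{13}$ G. Spin-down measurements for this class of stars give surface fields $B_{13}\approx1$–3 [15]. The electron gyrofrequency is

$$\Omega=eB/E_F=0.296\,B_{13}\ {\rm keV}.$$

Thus $\Omega\ll T\ll\omega_p\ll E_F$, where $\omega_p\approx10$ MeV is the plasma frequency. Some $10^5$ Landau levels are occupied, so the electron orbits can be treated classically. For $\lambda\geq2$ nm the mass of the boson is below 100 eV, and we may put $\omega=k$.

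Let a canonically normalized field couple to a density $O$ with strength $g$. Define the retarded response $\chi$ by $\delta\langle O\rangle=-\chi U$ for a perturbation $UO$ of the energy density. The golden rule and the fluctuation-dissipation theorem give the power emitted per unit volume,

$$Q=\frac{g^2}{2\pi^2}\int_0^\infty\frac{\omega^2d\omega}{e^{\omega/T}-1}\,\big\langle{\rm Im}\,\chi(\omega,k=\omega)\big\rangle_\vartheta .\tag{4}$$

The average is over directions of emission, and $\vartheta$ is the angle between $\mathbf k$ and $\mathbf B$.

## III. Theoretical determination of the scalar emissivity

### A. Response of the core including screening

The scalar couples to $S=\bar NN$. Let $\chi_{SS}$, $\chi_{Sp}$, $\chi_p$, $\chi_\mu$ and $\chi_e$ denote responses at fixed macroscopic electromagnetic field. The last three are density responses, and $\chi_{Sp}$ connects $S$ with the proton density.

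A scalar wave $U$ displaces the protons and so creates an electrostatic potential energy $V$. In the Poisson equation the vacuum term has relative size $k^2/e^2D\sim10^{-6}$. The induced charge must therefore vanish:

$$\chi_{Sp}U+(\chi_p+\chi_\mu+\chi_e)V=0.$$

Substituting $V$ into $\delta\langle S\rangle=-\chi_{SS}U-\chi_{Sp}V$ gives the usual mixing formula [5,11],

$$\chi=\chi_{SS}+\frac{\chi_{Sp}^2}{D\Lambda},\qquad \Lambda=\Lambda_p+\Lambda_\mu+\Lambda_e,\qquad\Lambda_i=-\frac{\chi_i}{D}.\tag{5}$$

Transverse fields are included in Sec. III C. Nuclear collisions give the nucleon responses small imaginary parts. These describe bremsstrahlung, which we add separately in Sec. VI.

To leading order in the nucleon velocities, $\chi_{Sp}$ does not depend on nuclear forces. The force $-\nabla U$ is the same on every nucleon and is uniform on nuclear scales. By Galilean invariance it displaces the nucleon liquid rigidly by $\nabla U/m_N\omega^2$. Hence $\delta n_p=n_pk^2U/m_N\omega^2$, and at $\omega=k$

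$$\chi_{Sp}=-\kappa\,\frac{n_p}{m_N},\qquad\kappa=1.\tag{6}$$

We keep the factor $\kappa$ to track corrections to this result. For the small proton term in $\Lambda$ we use the free value $\Lambda_p=n_p/m_ND=0.114$.

### B. Electron response including the magnetic field

Take the electron speed to be 1 for the moment. Suppose that the energy of an electron moving in the direction $\mathbf n$ is perturbed by $UO'(\mathbf n)e^{i\mathbf k\cdot\mathbf r-i\omega t}$. Integrating the Vlasov equation along the unperturbed orbits gives

$$\frac{\chi_{OO'}}{D}=\langle OO'\rangle+i\int_0^\infty ds\,\Big\langle O(\mathbf n_+)\,O'(\mathbf n_-)\,e^{is-i\mathbf k\cdot\Delta\mathbf r}\Big\rangle .\tag{7}$$

Here $\Delta\mathbf r$ is the displacement along an arc of duration $s/\omega$, and $\mathbf n_\pm$ are the directions at its ends. The average is over the direction $\mathbf n$ at its midpoint. This type of representation goes back to Trubnikov [16].

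Put $\nu=\Omega/\omega$. On a helix $\mathbf k\cdot\Delta\mathbf r=\mathbf n\cdot\mathbf K$, where $\mathbf K$ has the component $s\cos\vartheta$ along $\mathbf B$ and the component $(2/\nu)\sin(\nu s/2)\sin\vartheta$ across it. For $O=O'=1$ the average over $\mathbf n$ produces $\sin K/K$, so that

$$\Lambda_e=-1+\frac12\int_0^\infty\frac{ds}{K}\left[e^{i(s-K)}-e^{i(s+K)}\right].\tag{8}$$

The muons are too slow to stay in phase with the wave, and the field can be neglected for them. Equation (8) with $K=vs$ and density of states $vD$ gives $\Lambda_\mu={\rm artanh}\,v-v=0.404$.

For electrons the field is essential. When $\nu s\ll1$,

$$s-K\simeq bs^3,\qquad b=\frac{\eta^6}{24},\qquad\eta=\left(\frac{\Omega\sin\vartheta}{\omega}\right)^{1/3}.\tag{9}$$

The phases in Eq. (8) have no stationary points at $s>0$. The first term is therefore cut off at $s\sim b^{-1/3}$, where $\nu s=O(\eta)$, and the second at $s\sim1$. This expansion fails only for $\omega\lesssim\Omega$ and in a fraction $O(\nu)$ of directions, near $\sin\vartheta=0$ and $\cos\vartheta=0$. These regions have negligible weight in Eq. (4), and their contribution is nonnegative. To leading order,

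$$\Lambda_e=-1+\frac12\int_0^\infty\frac{ds}{s}\left(e^{ibs^3}-e^{2is}\right).$$

For $s_0\to0$ one has $\int_{s_0}^\infty e^{ics^j}ds/s=-[\gamma_E+\ln(cs_0^j)-i\pi/2]/j$, where $\gamma_E$ is Euler's constant. The cutoff cancels between the two terms, and

$$\Lambda_e=\frac{\gamma_E}{3}+\ln2+\frac{\ln3}{6}-1+\frac13\ln\frac{\omega}{\Omega\sin\vartheta}-\frac{i\pi}{6}.\tag{10}$$

The imaginary part is of order unity and does not depend on $B$. Without a field, Landau damping by massless electrons gives ${\rm Im}\,\chi_e=\pi D/2$ just below the light cone and zero just above it. The field smooths this step and leaves one third of its height on the light cone.

The value $\pi/6$ can be checked from single orbits. An electron whose direction sweeps past $\mathbf k$ at a minimum angle $\psi$ has the amplitude

$$A=\int dt\,e^{i\omega t-i\mathbf k\cdot\mathbf r}=\frac{2^{4/3}\pi}{\omega\eta^2}\,{\rm Ai}\!\left(\frac{\psi^2}{2^{2/3}\eta^2}\right).$$

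Such passages occur at the rate $\Omega\sin\vartheta\,d\psi/4\pi$ per electron. Therefore

$$\frac{{\rm Im}\,\chi_e}{D}=\frac{\omega}{2}\,\frac{\Omega\sin\vartheta}{4\pi}\int d\psi\,|A|^2=\pi\int_0^\infty\frac{{\rm Ai}^2(x)}{\sqrt x}\,dx=\frac\pi6 .\tag{11}$$

Collecting the three species, we have $\Lambda=X-i\pi/6$ and

$$W\equiv{\rm Im}\frac1\Lambda=\frac{\pi/6}{X^2+\pi^2/36},\qquad X=0.587+\frac13\ln\frac{\omega}{\Omega\sin\vartheta}.\tag{12}$$

Equations (2) and (4)–(6) now give the scalar emissivity

$$Q_0=4\pi\zeta(3)\,\alpha G\,\kappa^2\,\frac{n_p^2T^3}{E_F^2}\,\overline W ,\tag{13}$$

where the bar denotes the average over directions and over the weight $\omega^2/(e^{\omega/T}-1)$.

With this weight, $\overline{\ln(\omega/T)}=3/2-\gamma_E+\zeta'(3)/\zeta(3)=0.758$ and $\overline{\ln\sin\vartheta}=\ln2-1$. The variance of $X$ is only 0.08. We therefore evaluate $W$ at the logarithmic means $\omega=2.13\,T$ and $\sin\vartheta=0.736$. Because $W$ is convex in $X$ in this region, this underestimates $\overline W$ by a few percent. For the parameters (3),

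$$Q_0/\rho=1.26\times10^{-10}\,\alpha\,\kappa^2\,\overline W\ \ {\rm erg\,g^{-1}s^{-1}}.\tag{14}$$

### C. Corrections and theoretical precision

The first corrections all follow from

$$\int_0^\infty s^{p-1}e^{ibs^3}ds=\tfrac13\,\Gamma(p/3)\,b^{-p/3}e^{i\pi p/6}.\tag{15}$$

*Electron speed.* In the medium the speed is $1-\delta$, with $\delta=1.16\times10^{-3}$ [11]. This adds $\delta s$ to the phase (9) and changes $\Lambda$ by $1.29\,(\delta/\eta^2)e^{2\pi i/3}$.

*Shape of the orbit.* At the next order,

$$K^{-1}=\frac{1+bs^2}{s},\qquad s-K=bs^3\left(1-\frac{\nu^2s^2}{30}+\frac{bs^2}{2}\right).$$

This changes $\Lambda$ by $(0.052+0.042/\sin^2\vartheta)\,\eta^2e^{i\pi/3}$.

*Transverse fields.* Choose the $z$ axis along $\mathbf k$ and the $y$ axis along the direction of deflection. For nearly forward electrons the transverse parts of $\mathbf n_\pm$ are $\mathbf u\pm a\hat{\mathbf y}$, with $a=\eta^3s/2$. The angular integral in Eq. (7) becomes Gaussian, with weight $e^{isu^2/2}$. The leading part of the response that is nonanalytic in $B$ is then

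$$-\frac{\chi_{OO'}}{D}=\int_0^\infty\frac{ds}{2s}\,e^{ibs^3}\big\langle O(\mathbf u+a\hat{\mathbf y})\,O'(\mathbf u-a\hat{\mathbf y})\big\rangle,\qquad\langle u_iu_j\rangle=\frac{i\delta_{ij}}{s}.\tag{16}$$

Power divergences at $s=0$ belong to the regular, nonabsorptive part of the response. They are removed by continuing Eq. (15) in $p$.

Write the conductivity as $ie^2D\Lambda_{ij}/\omega$. Equation (16) gives $\Lambda_{yz}=-\Lambda_{zy}=0.644\,\eta\,e^{i\pi/6}$. The transverse diagonal element is, to leading order, its field-free value

$$\Lambda_T=\tfrac12+\tfrac12\left[v-(1-v^2)\,{\rm artanh}\,v\right]+\Lambda_p=0.86.$$

On the light cone Maxwell's equations require the induced transverse current to vanish as well. This replaces $\Lambda$ by $\Lambda-\Lambda_{zy}\Lambda_{yz}/\Lambda_T$, which adds $0.48\,\eta^2e^{i\pi/3}$.

At the mean angle the three corrections give

$$\Lambda=X-\frac{i\pi}{6}+1.29\,\frac{\delta}{\eta^2}\,e^{2\pi i/3}+0.61\,\eta^2e^{i\pi/3}.\tag{17}$$

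They lower $W$ by 9–14% for $0.3\le B_{13}\le3$, and we include them below.

Electron collisions do not disturb the emission. They occur at a rate of order $e^2T/4\pi$ and transfer a momentum of about 2 MeV [11]. The mean square deflection during the formation time $b^{-1/3}/\omega$ is thus of order $10^{-5}$, compared with $\eta^2\approx0.05$ from the field.

The largest uncertainty is in $\kappa$. If the protons are free quasiparticles of mass $m^*$ and Fermi velocity $v_p$, as in Ref. [11], then

$$\kappa=\frac{m_N}{m^*}\,\frac{3(1-v_p^2)({\rm artanh}\,v_p-v_p)}{v_p^3}.$$

This rises from 0.98 at $m^*=m_N$ to 2.1 at the value $m^*=400$ MeV used there for estimates. Within that description our choice $\kappa=1$ is conservative. We do not model a density dependence of $g_N$ itself, which would affect bremsstrahlung as well.

## IV. Emissivity of massive gravitons

A massive spin-2 field coupled to the stress tensor with an effective Newton constant $G'$ gives $\alpha=4G'/3G$ [17]. We retain only its two transverse traceless polarizations $e^A_{ij}$, normalized to unity. The other polarizations can only increase the energy loss.

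Equation (4) then applies with $g^2=8\pi G'E_F^2$ and $O_A=e^A_{ij}n_in_j$. The radiating electron also perturbs the Maxwell stress, but screening suppresses this term by a factor of order $\omega\Omega/\omega_p^2$.

Let $\boldsymbol\theta_\pm=\mathbf u\pm a\hat{\mathbf y}$. Using $\langle u^2\rangle=2i/s$, $\langle u^4\rangle=-8/s^2$ and $a^2=6bs^2$, the polarization sum in Eq. (16) is

$$\Big\langle(\boldsymbol\theta_+\cdot\boldsymbol\theta_-)^2-\tfrac12\theta_+^2\theta_-^2\Big\rangle=-\frac4{s^2}-24ibs+18b^2s^4.\tag{18}$$

By Eq. (15) the three terms contribute in the ratio $1:4:-1$, and

$$-\frac1D\sum_A\chi_{AA}=4\,\Gamma(1/3)\,b^{2/3}e^{-i\pi/3},\qquad\sum_A{\rm Im}\,\chi_{AA}=1.115\,D\,\eta^4.\tag{19}$$

The polarization $(n_y^2-n_x^2)/\sqrt2$ also mixes with the charge density. Equation (16) gives $\Gamma(2/3)b^{1/3}e^{i\pi/3}/\sqrt2$ for the mixing element. Screening as in Eq. (5) then adds $\Gamma(2/3)^2/2\Lambda$ to the factor $4\Gamma(1/3)$. This raises the rate by about 3%, and we omit it.

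With $\langle\sin^{4/3}\vartheta\rangle=0.739$ and $\Gamma(5/3)\zeta(5/3)=1.917$, Eq. (4) yields

$$Q_2=0.153\,\alpha G\,E_F^4\,\Omega^{4/3}T^{5/3}.\tag{20}$$

For the parameters (3) this is $Q_2/\rho=4.6\times10^{-12}\,\alpha B_{13}^{4/3}\ {\rm erg\,g^{-1}s^{-1}}$. No nuclear matrix element enters.

The spectrum is softer than for scalars, so Eq. (20) is less accurate than Eq. (13). The first neglected term has relative order $(\Omega/T)^{2/3}\ln(T/\Omega)$, which is 0.35 at $B_{13}=1$. To allow for it we use only half of $Q_2$ in setting a limit.

## V. Comparison with neutron star cooling

We use the following results of Ref. [10], which calibrates the statistical analysis of Ref. [7] on the reference star:

- At $T=8.9$ keV the neutrino and photon luminosities both equal $1.4\times10^{33}$ erg/s.
- An additional luminosity of this size corresponds to $Q/\rho=0.3\ {\rm erg\,g^{-1}s^{-1}}$ in the one-zone model.
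- The 95% confidence limit of the full analysis corresponds to an additional luminosity of $3.7\times10^{32}$ erg/s at the same temperature.

The limit of Ref. [7] is therefore equivalent to

$$Q/\rho\lesssim0.08\ {\rm erg\,g^{-1}s^{-1}}\qquad{\rm at}\quad T=8.9\ {\rm keV}.\tag{21}$$

This calibration was made for a luminosity proportional to $T^4$. We must check that it is safe for our channels, which vary as $T^p$ with $p\le3$.

Let $x=T/8.9$ keV. In the analytic cooling model of Ref. [10], the heat capacity is proportional to $x$ and the standard luminosity to $x^2+x^8$. The observed photon luminosity $4\times10^{32}$ erg/s [7] corresponds to $x_0=0.535$. To first order, an additional loss proportional to $x^p$ shortens the time needed to reach $x_0$ in proportion to

$$I_p=\int_{x_0}^\infty\frac{x^{p-3}\,dx}{(1+x^6)^2}.\tag{22}$$

Subtracting the interval $(0,x_0)$ from the complete beta integral gives

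$$I_4=0.403-0.141\approx0.26,\qquad I_3=0.873-0.531\approx0.34.$$

Since $I_p$ is convex in $p$, it follows that $I_p\ge I_3>I_4$ for all $p\le3$. At equal normalization our channels cool the star more than bremsstrahlung does, so Eq. (21) is conservative for them.

## VI. Constraints on Yukawa forces and massive gravitons

For a scalar, Eqs. (14) and (21) give $\alpha\lesssim\alpha_{\rm syn}=6.3\times10^8/\overline W$ from synchrotron emission alone. Adding the bremsstrahlung of Ref. [7] gives the limit $\alpha_{\max}$, where

$$\alpha_{\max}^{-1}=\alpha_{\rm syn}^{-1}+(3.4\times10^{10})^{-1}.$$

**Table I.** Limits on a scalar coupled to nucleons, for $\kappa=1$.

| $B$ (G) | $\eta^2$ | $X$ | $W$, Eq. (12) | $W$, Eq. (17) | $\alpha_{\rm syn}$ | $\alpha_{\max}$ |
|---|---|---|---|---|---|---|
| $3\times10^{12}$ | 0.023 | 2.48 | 0.082 | 0.073 | $8.7\times10^9$ | $6.9\times10^9$ |
| $1\times10^{13}$ | 0.051 | 2.08 | 0.114 | 0.104 | $6.1\times10^9$ | $5.2\times10^9$ |
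| $3\times10^{13}$ | 0.106 | 1.71 | 0.164 | 0.142 | $4.5\times10^9$ | $4.0\times10^9$ |

For $B=10^{13}$ G we obtain

$$\alpha\lesssim5\times10^9,\qquad g_N\lesssim2\times10^{-14}.\tag{23}$$

Over the tenfold range of fields in Table I, the improvement on Ref. [7] lies between 5 and 8.5. The comparison uses the same reference star and the same criterion. At the coupling (23), the absorption length $\omega/(g_N^2\,{\rm Im}\,\chi)$ is of order $10^{14}$ cm, so the scalars escape freely.

For a massive graviton in the same field, half of Eq. (20) gives

$$\alpha\lesssim4\times10^{10}.\tag{24}$$

Different modes radiate independently. Equation (24) therefore bounds the sum of $\alpha$ over all Kaluza-Klein modes lighter than 100 eV.

We now compare with the best laboratory experiment [4]. At its smallest separation, 200 nm, the noise was $12\ {\rm fN}/\sqrt{\rm Hz}$, or 0.2 fN in a run of 3000 s. By Eq. (2) of that paper, $\alpha=5\times10^9$ would produce signals of $2\times10^{-4}$, 0.02 and 0.17 fN for $\lambda=56$, 100 and 150 nm, respectively.

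Equation (23) is thus the stronger constraint below about 150 nm, and Eq. (24) below about 100 nm. At 56 nm the graviton limit is two orders of magnitude beyond the laboratory sensitivity. Near 100 nm the scalar limit is more than three orders of magnitude stronger than that of Ref. [2].

## VII. Conclusions and discussion

A magnetic field gives degenerate ultrarelativistic electrons an absorptive response of order unity on the light cone. Through screening, this makes a neutron star core an efficient source of light scalars coupled to nucleons. The same electrons radiate massive gravitons directly. The resulting constraints are Eqs. (23) and (24).

These limits are astrophysical and are more model dependent than a force measurement. They require the field to thread the core. The interior field is not observed, and RX J1605.3+3249 has no confirmed spin-down measurement [18], so we have used values typical of its class. If the flux is confined to the crust, the improvement is lost.

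We also inherit the assumptions of Refs. [7,10], including the absence of superfluidity and of internal heating. We have used their one-zone criterion and have not made a new fit, so our limits have no independently determined confidence level. With the more cautious criterion $Q/\rho\lesssim0.3\ {\rm erg\,g^{-1}s^{-1}}$ adopted in Ref. [10], both the old and the new limits weaken by a factor of 3.8, and their ratio is unchanged.

Equation (23) refers to the coupling $g_N\phi\bar NN$. For a scalar coupled to the trace of the stress tensor, the high pressure in the core can reduce $\kappa$ substantially, and a separate calculation is needed. We have not treated repulsive forces or the thermal Casimir effect, and above about 150 nm the laboratory limits remain the best.
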